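\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{CorC}{Corollary C}
\newtheorem*{CorD}{Corollary D}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\bar{\Sigma}}
\newcommand{\bM}{\bar{M}}
\newcommand{\bo}{\bar{\omega}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}

\title{Monopoles on compression bodies and vanishing cycles for symmetric products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Seiberg--Witten equations on a three--dimensional cobordism define a Lagrangian relation between symmetric products of its ends. We determine this relation for a compression body with connected ends and suitably stretched handles, in every degree. The moduli space is non-singular, it embeds in one symmetric product, and it is a torus bundle over the other. Up to Lagrangian isotopy it is the composite of the vanishing cycles that Perutz obtained from relative Hilbert schemes. For a punctured handlebody it is the Heegaard torus. This answers, for these metrics, a question of Perutz about the boundary conditions in his Lagrangian matching invariants.
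\end{abstract}

\maketitle

\section{Introduction}
On a cylinder $\Sigma\times\R$ the Seiberg--Witten equations reduce to the vortex equations, whose moduli space is a symmetric product of $\Sigma$. A cobordism between two surfaces therefore relates two symmetric products: two vortices are related when they are the limits of one monopole. This picture, developed by Donaldson \cite{Don} and Salamon \cite{Sal}, lies behind both Heegaard Floer homology \cite{OS2} and the Lagrangian matching invariants of broken fibrations \cite{Per}.

Neither theory uses the relation itself. Ozsv\'ath and Szab\'o work with products of attaching circles, and Perutz with vanishing cycles of relative Hilbert schemes. In \cite[Remark 1.8]{Per} Perutz asks whether the gauge-theoretic correspondences are embedded and non-singular, and how they are related to his own. He proposes this as a first step towards comparing his invariants with those of Seiberg and Witten. In this paper we solve the equations for metrics with long necks and make the comparison.

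\subsection{Relation to earlier work}
Donaldson \cite{Don} found the homology class of the correspondence by a formal argument, and Mark \cite{Mar} developed the consequences for closed three--manifolds. Nguyen \cite{Ngu} supplied analytic foundations, proving that a suitably perturbed moduli space is an immersed Lagrangian. Lee \cite{Lee} obtains Lagrangian immersions for perturbations by harmonic Morse functions, with a view to an Atiyah--Floer conjecture. Our results determine the diffeomorphism type of the moduli space, prove that it is embedded, and identify its Lagrangian isotopy class.

The idea of stretching a surface normal to the attaching circles, and of using the bounding spin structure on those circles, appears in Ozsv\'ath and Szab\'o's study of the linear Dirac equation \cite{OS1}. The relative Hilbert schemes were brought into the subject by Donaldson and Smith \cite{DS}; we use Ran's coordinates on them \cite{Ran}.

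\subsection{Statement of results}
Let $\Sigma$ be a closed, connected, oriented surface of genus $g$. Let $L_1,\dots,L_k\subset\Sigma$, $k\geq1$, be disjoint circles \emph{with connected complement}. Attaching two--handles along them gives a cobordism $W$ from $\Sigma$ to a surface $\bS$ of genus $g-k$. Fix an integer $n\geq k$ and a real number $m>0$, and put
\[ M=\sym^n(\Sigma),\qquad \bM=\sym^{n-k}(\bS). \]
In Section \ref{setup} we give $W$ a metric with cylindrical ends in which each $L_j$ lies on a neck of length $2T$, and call the result $W_T$. We also fix a closed perturbing two--form. The vortex moduli spaces of the ends are $M$ and $\bM$, and their canonical K\"ahler forms $\omega$ and $\bo$ lie in the classes
\begin{equation}\label{class} 2\pi m\,\eta+4\pi^2\theta \end{equation}
\cite{MN,Per2}. Here $\eta$ is dual to the divisor of tuples containing a given point, and $\theta$ is the pullback of the theta class of the Jacobian. Up to scale, these are all the classes considered in \cite[Theorem A]{Per}.

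\begin{Defn}
A {\bf fibred correspondence} is a closed Lagrangian submanifold of $(M,-\omega)\times(\bM,\bo)$ which embeds in $M$ and is a bundle of $k$--tori over $\bM$. Two of them are {\bf isotopic} if they are joined by a smooth path of fibred correspondences.
\end{Defn}

Let $\M(W_T)$ be the set of gauge-equivalence classes of all smooth solutions on $W_T$.

\begin{ThmA}
For $T$ sufficiently large, every solution converges exponentially to a vortex on each end. The space $\M(W_T)$ is a compact, non-singular manifold of dimension $2n-k$, and the map
\[ (r_-,r_+)\colon \M(W_T)\to M\times\bM \]
which records the limits embeds it as a fibred correspondence.
\end{ThmA}

`Non-singular' means that every solution of the linearised equations which converges exponentially on the ends is, up to gauge, tangent to this manifold. No generic perturbation is needed.

Write $\widehat V_{L_j}$ for Perutz's correspondences; we recall their definition in Section \ref{vc}.

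\begin{ThmB}
For $T$ sufficiently large, $\M(W_T)$ is isotopic to
\[ \widehat V=\widehat V_{L_k}\circ\dots\circ\widehat V_{L_1}. \]
Moreover, it is Hamiltonian isotopic to the image of $\widehat V$ under a product of symplectomorphisms of $M$ and $\bM$, each symplectically isotopic to the identity.
\end{ThmB}

When $k=g$, the cobordism is a handlebody with a ball removed.

\begin{CorC}
Suppose $k=g=n$. For large $T$, $\M(W_T)$ is an embedded Lagrangian torus in $\sym^g(\Sigma)$. In cylindrical coordinates on the necks it converges in $C^1$, as $T\to\infty$, to a Heegaard torus $\mathbb{T}=L'_1\times\dots\times L'_g$, with $L_j'$ parallel to $L_j$. The class \eqref{class} contains forms which tame the complex structure and make $\mathbb{T}$ Lagrangian. For any such form $\omega'$ there is a symplectomorphism $(M,\omega')\to(M,\omega)$, smoothly isotopic to the identity, taking $\mathbb{T}$ to $\M(W_T)$.
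\end{CorC}

The moduli space does not depend on the order of the circles. Hence Theorem B proves \cite[Conjecture 3.19]{Per} up to flux, when the complement of the circles is connected.

\begin{CorD}
The correspondences $\widehat V_{L_2}\circ\widehat V_{L_1}$ and $\widehat V_{L_1}\circ\widehat V_{L_2}$ are isotopic.
\end{CorD}

\begin{Rk}
These results stop short of the four--dimensional conjecture of \cite{Per}. We identify the boundary conditions, but do not compare the counts of curves and of monopoles. We also make no claim of embeddedness for other metrics, and we do not compute the flux in Theorem B.
\end{Rk}

\subsection{Outline of the construction}
The handles carry non-negative scalar curvature. This makes the spinor small on them, and hence makes the holonomy around each $L_j$ almost trivial. The spin structure bounds on $L_j$, so the Dirac operator then has a spectral gap and the spinor is exponentially small. A convexity identity now shows that the solution is almost translation-invariant. What remains is a vortex on $\bS$ together with one phase for each handle.

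The usual gauge-fixed operator has small eigenvalues coming from the necks. We avoid them by integrating the curvature equation, which expresses the connection in terms of the spinor. The resulting equation for the spinor has an invertible linearisation.

Finally, the $k$ phases turn out to be angular coordinates normal to the deepest stratum of a relative Hilbert scheme. The monopoles and the vanishing cycles converge to the same torus bundle there, and the convexity of the space of taming forms produces the isotopy.

\subsubsection{Navigation}
Section \ref{setup} sets up the equations and proves three preliminary lemmas. Section \ref{moduli} classifies the solutions. Section \ref{corr} locates their limits in the symmetric product and proves the theorems.

\section{The equations on a compression body}\label{setup}

{\bf Notation.} The letters $c$ and $C$ denote positive constants independent of $T$ and of the solution. We write $O(\ep)$ for a quantity bounded by $Ce^{-cT}$; such a bound absorbs powers of $T$. We always assume $T$ large. The Laplacian $\Delta$ is the trace of the Hessian.

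\subsection{The metric}
Choose a smooth odd function $f$ with $f'(0)=1$ and $f(\rho)=1$ for large $\rho$, such that for some $\rho_1>0$,
\[ -f''\geq cf\geq 0\ \text{ on }[0,\rho_1],\qquad -f''\geq cf'\geq0\ \text{ on }[\rho_1,\infty). \]
We call the plane with metric $d\rho^2+f^2d\vartheta^2$ a {\bf cigar}. Choose a smooth even function $\psi\geq0$ with $\psi(\rho)=\rho$ for $\rho\geq\rho_1$.

In the $(x,t)$--plane take a smooth convex region bounded by two half-lines $\{x=\pm R_0,\ t\geq0\}$ and an arc joining them. Let $s$ be arclength on its boundary, and $\kappa(s)\geq0$ the curvature. In normal coordinates $(\rho,s)$ on its complement the flat metric is $d\rho^2+(1+\kappa\rho)^2ds^2$. The {\bf model handle} $H$ is $\R\times\R^2$ with the metric
\[ (1+\kappa\psi)^2ds^2+d\rho^2+f^2d\vartheta^2 . \]
Its scalar curvature is given by
\[ \tfrac12\mathrm{scal}=-\frac{f''}{f}-\frac{\kappa}{1+\kappa\psi}\Big(\psi''+\frac{f'\psi'}{f}\Big). \]
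Taking $R_0$ large and $\kappa$ small, we arrange that $\mathrm{scal}\geq0$ everywhere and $\mathrm{scal}\geq c$ where $\rho\leq\rho_1$. The line $\rho=0$ is the {\bf axis}.

Define smooth functions $x,t$ on $H$ as the Cartesian coordinates of the point with normal coordinates $(\psi(\rho),s)$. Fix $R$ large. Outside the {\bf core} $\{|x|,|t|\leq R\}$, the metric is locally the sum of $dt^2$ and a metric on a slice. The slices are flat and cylindrical where $|x|\geq R$ or $t\leq-R$, and are pairs of cigars where $t\geq R$.

Fix a complex structure on $\bS$ and $2k$ disjoint closed coordinate discs $|z_j|\leq1$, $|w_j|\leq1$, with centres $p_j$, $q_j$. Let $S$ be the complement of their interiors. Give $S$ a conformal metric equal to $|dz_j/z_j|^2$ or $|dw_j/w_j|^2$ near the boundary. Form $W_T$ by gluing $k$ copies of $H\cap\{|x|\leq T\}$ to $S\times\R$, using
\[ z_j=e^{x-T+i\vartheta},\qquad w_j=e^{-x-T-i\vartheta}. \]
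For $t\leq -R$ the slice $\Sigma_T$ is the union of $S$ and the annuli $z_jw_j=e^{-2T}$. For $t\geq R$ the slice $\bS_T$ is the fixed Riemann surface $\bS$, with a metric depending on $T$. The manifolds $W_T$ have uniformly bounded geometry. Put $r=T-|x|$ on the handles, and $r=0$, $|x|=T$ on $S\times\R$. We usually suppress the index $j$.

\subsection{The equations}
A spin structure on $\bS$ extends over $W$. Let $E$ be a hermitian line bundle of degree $n+1-g$ on the ends, and $\Sp$ the spinor bundle twisted by $E$. Write Clifford multiplication as $-i\sigma$, with $\sigma$ hermitian, and define a real one--form by $q(\Phi)=\langle\sigma(\cdot)\Phi,\Phi\rangle$. Let $\tau$ be a two--form supported in the interior of $S$ with $\int\tau=2\pi\deg E+m$, pulled back to $S\times\R$. The equations for a unitary connection $A$ on $E$ and a section $\Phi$ of $\Sp$ are
\begin{equation}\label{SW} D_A\Phi=0,\qquad iF_A=\tau-*q(\Phi). \end{equation}
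Our signs are such that $D_A^2=\nabla_A^*\nabla_A+\tfrac14\mathrm{scal}-\sigma(*iF_A)$. The Dirac equation by itself implies $d{*q(\Phi)}=0$.

Outside the cores, $\sigma(dt)$ splits $\Sp$ as $\Sp^+\oplus\Sp^-$. We write $\Phi=(\alpha,\beta)$, and $D_\Sigma$ for the Dirac operator of a slice. There \eqref{SW} implies
\begin{equation}\label{second}
\begin{gathered}
|\nabla_t\alpha|=|D_\Sigma\beta|,\qquad |\nabla_t\beta|=|D_\Sigma\alpha|,\qquad |\iota_{\partial_t}F_A|=2|\alpha||\beta|,\\
\nabla_t^2\Phi=D_\Sigma^2\Phi+2\big(|\beta|^2\alpha,\,|\alpha|^2\beta\big).
\end{gathered}
\end{equation}
On each slice with $|t|\geq R$ we have $\int(|\alpha|^2-|\beta|^2)=m$.

A {\bf vortex} is a translation-invariant solution with $\beta=0$. Thus $\alpha$ is a holomorphic section of $\Sp^+=K^{1/2}\otimes E$, and $iF_A=\tau-|\alpha|^2\mathrm{vol}$. The degree of $\Sp^+$ is $n$ on $\Sigma_T$ and $n-k$ on $\bS_T$. Taking the divisor of $\alpha$ identifies the vortex moduli spaces with $M$ and $\bM$.

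\subsection{Two spectral gaps}
Let $\Omega$ be a circle-invariant open subset of $H$, or of the product of $\R$ with a cigar or a flat cylinder. Call $A$ {\bf small} on $\Omega$ if $|F_A|\leq\kappa_0$ there, and its holonomy angle around each circle orbit in $\Omega$ is at most $\kappa_0$ in absolute value.

\begin{Lem}\label{gap}
There are $\kappa_0,\gamma>0$ with the following properties. Suppose $A$ is small on $\Omega$.

(a) For $\phi$ compactly supported in $\Omega$, $\|D_A\phi\|_{L^2}\geq c\|\phi\|_{L^2}$. The same holds for $D_\Sigma$ on a slice.

(b) For $\phi$ bounded and $p\in\Omega$,
\[ |\phi(p)|\leq C\sup_{p'\in\Omega}e^{-\gamma d(p,p')}|D_A\phi(p')|+C\sup_{p'\in\Omega,\ d(p',\partial\Omega)\leq1}e^{-\gamma d(p,p')}|\phi(p')|. \]
\end{Lem}
\begin{proof}
The spin holonomy around a circle orbit has eigenvalues $e^{\pm i\pi(1-f')}$. For $\rho\geq\rho_1$ these are bounded away from $1$, and remain so after twisting by $A$. Hence $\int|\nabla_A\phi|^2\geq c\int|\phi|^2$ on each such circle. For $\rho\leq\rho_1$ we have $\mathrm{scal}\geq c$. The Weitzenb\"ock formula gives (a) when $\kappa_0$ is small.

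For (b), apply (a) to $\chi e^{-2\gamma d(p,\cdot)}\phi$, where $\chi$ cuts off near $\partial\Omega$. For small $\gamma$ the derivative of the exponential is absorbed. Since volumes grow polynomially, this bounds the $L^2$--norm of $\phi$ near $p$ by the right-hand side. Interior estimates finish the proof.
\end{proof}

\begin{Lem}\label{coercive}
Fix $r_0$. Consider pairs $(A,\alpha)$ on $\Sigma_T$ or $\bS_T$ such that $F_A$, $\alpha$ and their derivatives are uniformly bounded, $A$ is small on $\{r>r_0\}$, and
\[ |\alpha|\leq C/(1+r),\qquad \textstyle\int|\alpha|^2\geq m,\qquad D_\Sigma\alpha=O(\ep). \]
For $T$ large, $D_\Sigma^2+2|\alpha|^2\geq c$ as an operator on $L^2(\Sp^-)$.
\end{Lem}
\begin{proof}
Otherwise there are $T_i\to\infty$, pairs $(A_i,\alpha_i)$, and sections $\beta_i$ of norm one with $D_\Sigma\beta_i\to0$ and $|\alpha_i|\beta_i\to0$ in $L^2$. After changing gauge, a subsequence converges locally on the connected surface $\bS\setminus\{p_j,q_j\}$. The limit $\alpha$ is holomorphic, and is non-zero because $(1+r)^{-2}$ is integrable. By Lemma \ref{gap}(a) and a cutoff, the norm of $\beta_i$ on some fixed compact set is bounded below. So the limit $\beta$ is a non-zero solution of $D_\Sigma\beta=0$. Both $\alpha$ and $\beta$ have isolated zeros, contradicting $|\alpha|\beta=0$.
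\end{proof}

\subsection{Framed vortices}
A {\bf framed vortex} is a vortex on $\bS_T$ with unitary isomorphisms $E_{q_j}\to E_{p_j}$, $1\leq j\leq k$. Let $N_j\to\bM$ be the line bundle with fibre
\[ (N_j)_D=\Hom\big(\mathcal{O}(D)_{q_j},\mathcal{O}(D)_{p_j}\big). \]
It is topologically trivial, since $p_j$ can be joined to $q_j$.

On a neck put $\varsigma=\sqrt{dz}/z$. Then $z\varsigma=\sqrt{dz}$ and $e^{-T}\varsigma=\pm i\sqrt{dw}$. We use these two expressions to trivialise $K^{1/2}$ over the two discs of $\bS$. The gauge classes of framed vortices then form the fibre product of the unit circle bundles of the $N_j$, for certain hermitian metrics $h_T$.

\begin{Lem}\label{framed}
The metrics $h_T$ converge smoothly to hermitian metrics $h$. Let $\pi\colon\N\to\bM$ be the unit torus bundle for $h$, and identify it with that for $h_T$ by rescaling.

There is a finite cover of $\N$ by charts, over each of which the framed vortices $\nu$ have smoothly varying representatives $(A_\nu,\alpha_\nu)$ of the following form. The bundle $E$ has fixed unitary trivialisations over the discs, which correspond under the framing. On the $z$--disc,
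\[ A_\nu=(\partial-\bar\partial)v,\qquad \alpha_\nu=e^{v-v(p)}F_+(z)\,z\varsigma, \]
with $v$ real and $F_+$ holomorphic. On the $w$--disc the same holds with $v(q)$ and $F_-(w)e^{-T}\varsigma$. The functions $F_\pm$ converge as $T\to\infty$. The representatives are uniformly bounded on $S$, while on the discs $v-v(p)$, $v-v(q)$, $A_\nu$ and $\alpha_\nu$ are bounded by $Ce^{-r/2}$. These bounds also hold for derivatives, both on $\bS_T$ and with respect to $\nu$.
\end{Lem}
\begin{proof}
Over a small chart choose smooth families, independent of $T$, of connections $A^0_\nu$ and holomorphic sections $\alpha_\nu^0$ with divisor $\pi(\nu)$. We may take $A^0_\nu$ trivial over the discs, in trivialisations which realise the phases of $\nu$. The vortex is $(A^0_\nu+(\partial-\bar\partial)v,\,e^v\alpha_\nu^0)$, where $v$ solves the Kazdan--Warner equation \cite{KW}
\[ \Delta_0v=\mu_Te^{2v}|\alpha^0_\nu|_0^2-*_0(\tau-iF_{A^0_\nu}). \]
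The subscript refers to a fixed conformal metric $g_0$, and $\mu_T^2g_0$ is the metric of $\bS_T$. On a disc $\mu_T\leq C/|z|$, and $\mu_T$ converges in $L^{3/2}$ to a positive function $\mu_\infty$.

For $T\leq\infty$ the equation is the Euler--Lagrange equation of a strictly convex functional, which is coercive because $m>0$. It therefore has a unique solution, lying in $W^{2,3/2}$. The linearisation $\Delta_0-2\mu_Te^{2v}|\alpha_\nu^0|^2_0$ is an isomorphism $W^{2,3/2}\to L^{3/2}$. By the implicit function theorem $v$ depends smoothly on $(\nu,\mu_T)$. So $v$ and its $\nu$--derivatives converge in $W^{2,3/2}\subset C^{0,2/3}$.

The metrics $h_T$ are determined by $v(p)-v(q)$, so they converge, as do $F_\pm$. The H\"older bound gives $|v-v(p)|\leq Ce^{-2r/3}$, and $|\sqrt{dz}|\leq Ce^{-r/2}$ in the metric of $\bS_T$. Interior estimates in that metric give the bounds on derivatives.
\end{proof}

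\section{Structure of the moduli space}\label{moduli}

\subsection{A priori estimates}
\begin{Prop}\label{apriori}
Every solution on $W_T$ has the following properties, with derivatives up to any fixed order. Within bounded distance of the cores, $\Phi=O(\ep)$. Outside the cores, $\nabla_t\Phi$ and $\beta$ are $O(\ep)e^{-c|t|}$.
\end{Prop}
\begin{proof}
\emph{Step 1: pointwise bounds.} The Weitzenb\"ock formula gives
\[ \Delta|\Phi|^2\geq2|\Phi|^4-C|\Phi|^2, \]
with $C=0$ on the handles. Comparison with a supersolution that blows up on the boundary of a small ball, as in \cite{Oss}, gives $|\Phi|\leq C$. Elliptic regularity then bounds all derivatives of $\Phi$ and $F_A$. By interpolation, exponentially small $L^2$--bounds will therefore imply exponentially small bounds on derivatives.

On a handle put $x_+=\max(|x|-R,0)$. The $C^1$ function
\[ b=3(T-R-x_+)^{-2}+3(T-R+x_+)^{-2} \]
satisfies $\Delta b\leq2b^2$ weakly, and blows up at $|x|=T$. Since $\Phi$ is bounded, the maximum principle gives $|\Phi|^2\leq b$. Hence
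\begin{equation}\label{quad} |\Phi|^2\leq C(1+r)^{-2}. \end{equation}

\emph{Step 2: the cores.} Let $\ell(x,t)$ be the flux of $iF_A$ through a disc in the handle bounding the circle orbit at $(x,t)$. Up to sign it is the holonomy angle. It vanishes on the axis, and $|d\ell|\leq C(1+r)^{-2}$. Integrating outwards from the axis, and along $x=0$ if $t$ is negative, gives $|\ell|\leq C/(1+r)$ for $t\geq-T$. So $A$ is small on $\{r>r_0,\ t>-T\}$, for a fixed $r_0$. Lemma \ref{gap}(b) gives the assertion about the cores.

\emph{Step 3: the energy.} Let $\chi_0$ vanish near the cores and equal $1$ outside their unit neighbourhoods. Put $y(t)=\int\chi_0|\Phi|^2-m$, the integral being taken over the slice. By \eqref{second} and Step 2,
\begin{equation}\label{convex} y''=\int\chi_0\big(4|\nabla_t\Phi|^2+8|\alpha|^2|\beta|^2\big)+O(\ep), \end{equation}
and the error is absent for $|t|\geq R+1$. So $y$ is bounded and convex on both ends. It follows that $y'\to0$ as $t\to\pm\infty$, and that $y$ is non-increasing in $|t|$ on each end. Integrating \eqref{convex} over $\R$ shows that $\nabla_t\Phi$ and $|\alpha||\beta|$ are $O(\ep)$ in $L^2$, hence pointwise, outside the cores.

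\emph{Step 4: the ends.} On the ends $y=2\int|\beta|^2$. Call a slice with $|t|\geq R+1$ \emph{good} if $t>0$, or if $|\ell(0,t)|\leq\kappa_0/2$ on every handle. After increasing $r_0$, Lemma \ref{coercive} applies to every good slice. With \eqref{second} and \eqref{convex}, it gives $y''\geq c^2y$ there.

Slices with $-T\leq t\leq -R-1$ are good, so Step 3 gives $y(-R-2)=O(\ep)$. Suppose all slices in $[t,-R-2]$ are good. As $y'(t)\geq0$, we have
\[ y(-R-2)\geq y(t)\cosh\big(c(t+R+2)\big), \]
so $y(t)=O(\ep)e^{-c|t|}$. For $t\leq-R-3$, the integral of \eqref{convex} over $(-\infty,t]$ is $y'(t)\leq y(t+1)$. This yields the asserted decay on the maximal interval of good slices adjacent to the core.

On that interval $\partial_t\ell(0,t)=O(\ep)e^{-c|t|}$, and so $\ell(0,t)=O(\ep)$. The interval therefore has no finite left endpoint. On the positive end every slice is good and the same decay follows. Integrating $\nabla_t\beta$ bounds $\beta$ for intermediate $t$.
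\end{proof}

Thus a solution converges in temporal gauge to a vortex on each end. The two ends of the $j$th axis run along $\{q_j\}\times\R$ and $\{p_j\}\times\R$, so parallel transport along the axes frames the outgoing vortex. We obtain a map
\[ \Theta\colon\M(W_T)\to\N,\qquad \pi\circ\Theta=r_+. \]
We shall construct its inverse.

\subsection{Eliminating the connection}
Cover $W_T$ by the outer and inner regions
\[ O=\{|x|\geq R\}\cup\{t\geq R\},\qquad I=\{|x|\leq R+1,\ t\leq R+1\}. \]
We regard $O$ also as a subset of $\bS_T\times\R$. In each handle $I$ is contractible, and $O\cap I$ has two contractible components. Let $\chi$ be a cutoff supported in $O$, equal to $1$ outside $I$, and independent of $t$ for $t\leq R$.

Fix $\delta>0$, small compared with the decay rates and spectral gaps above. Let $C^l_\delta$ consist of the sections which lie in $C^{l,1/2}$ after multiplication by $\cosh(\delta t)$. Let $\chi_-(t)$ equal $1$ for $t\leq-R-1$ and $0$ for $t\geq-R$. We use the spaces
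\[ X=C^1_\delta(\Sp)\oplus\chi_-C^{1,1/2}(\Sigma_T;\Sp^+),\qquad Y=C^0_\delta(\Sp)\oplus\chi_-C^{0,1/2}(\Sigma_T;\Sp^-), \]
and $Z^l=C^1_\delta(\Lambda^l)\oplus\chi_-C^{1,1/2}(\Sigma_T;\Lambda^lT^*\Sigma_T)$.

\begin{Lem}\label{primitive}
There is a uniformly bounded linear map $\K\colon Z^2\to Z^1$ with the following properties.
\begin{enumerate}
\item $d\K\zeta=\zeta$ if $\zeta$ is closed.
\item The integral of $\K\zeta$ along each axis is zero.
\item Outside $I$, $\K\zeta=\K_0\zeta:=-\int_t^\infty\iota_{\partial_t}\zeta\,dt$.
\item $\K\zeta$ has no $dt$--component for $t\leq-R-2$.
\end{enumerate}
\end{Lem}
\begin{proof}
The operator $\K_0$ is defined on $O$ and satisfies (1) there. Contract each component of $I$ and of $O\cap I$ smoothly, by first sliding the part $\{t\leq-R-2\}$ along the $t$--lines to a fixed level, and then contracting the compact remainder. Let $\K_1$ be the resulting homotopy operator on $I$. Let $\xi$ be the function obtained by applying the homotopy operator on $O\cap I$ to $\K_0\zeta-\K_1\zeta$. Put
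\[ \K\zeta=\chi\K_0\zeta+(1-\chi)\K_1\zeta+\xi\,d\chi . \]
If $\zeta$ is closed, this equals $\K_1\zeta+d(\chi\xi)$ on $I$, which proves (1). Adding a constant to $\xi$ on one component in each handle achieves (2). The only integrals over unbounded paths involve $\iota_{\partial_t}\zeta$, which decays like $e^{-\delta|t|}$. This gives the bound, and (3) and (4) hold by construction.
\end{proof}

Let $\nu$ lie in a chart from Lemma \ref{framed}. Pull $E$ back to $O$, and extend it over the handles using its trivialisations over the discs. Put $A^\flat_\nu=\chi A_\nu$ in these trivialisations, and $\Phi^\flat_\nu=\chi\alpha_\nu$. For $\phi\in X$ set
\begin{equation}\label{ansatz}
\Phi=\Phi^\flat_\nu+\phi,\qquad A=A^\flat_\nu-i\K\big(\tau-*q(\Phi)-iF_{A^\flat_\nu}\big),\qquad \mathcal{F}_\nu(\phi)=D_A\Phi .
\end{equation}
The limit of $\Phi$ at $-\infty$ lies in $\Sp^+$, so the argument of $\K$ belongs to $Z^2$. Thus $\mathcal{F}_\nu\colon X\to Y$ is a cubic polynomial with uniformly bounded coefficients. By Lemma \ref{framed}, $\mathcal{F}_\nu(0)$ and its $\nu$--derivatives are $O(\ep)$.

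If $\mathcal{F}_\nu(\phi)=0$ then $*q(\Phi)$ is closed. By Lemma \ref{primitive}, $(A,\Phi)$ then satisfies both equations \eqref{SW}, and $\Theta[A,\Phi]=\nu$.

\subsection{The linearisation}
\begin{Lem}\label{linear}
The derivative $\mathcal{L}\colon X\to Y$ of $\mathcal{F}_\nu$ at $0$ is invertible, and $\|\mathcal{L}^{-1}\|\leq CT^{1/2}$.
\end{Lem}
\begin{proof}
We compare $\mathcal{L}$ with two model operators, acting on the analogues of $X$ and $Y$.

\emph{The product.} Let $\mathcal{L}_0$ be the same linearisation on $\bS_T\times\R$, at the vortex $(A_\nu,\alpha_\nu)$, with $\K_0$ in place of $\K$. Write $\phi=(\phi_+,\phi_-)$, let $a$ be the induced variation of the connection, and put $\mathbf{v}=(a,\phi_+)$. Up to constant factors in its components, $\mathcal{L}_0\phi=(y_+,y_-)$ is equivalent to
\[ \partial_t\mathbf{v}+\mathcal{C}^*\phi_-=(0,y_+),\qquad \partial_t\phi_-+\mathcal{C}\mathbf{v}=y_-, \]
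with $a\to0$ at $+\infty$. Here $\mathcal{C}$ is a multiple of the linearisation of $(A,\alpha)\mapsto\bar\partial_A\alpha$, and the adjoint is taken for the $L^2$--metric on vortex configurations. As \eqref{second} shows,
\[ \mathcal{C}\mathcal{C}^*=D_\Sigma^2+2|\alpha_\nu|^2 . \]
So the system has the form $\partial_t+B$, with $B$ self-adjoint on $L^2(\bS_T)$. By Lemma \ref{coercive}, $\ker B=\ker\mathcal{C}$ and the rest of the spectrum is uniformly bounded away from zero.

On $(\ker B)^\perp$ we invert $\partial_t+B$ by its exponentially decaying Green's function. On $\ker B$ we integrate from $+\infty$. The limit of the source at $-\infty$ lies in $\Sp^-$, so is orthogonal to $\ker B$. The solution therefore converges at rate $\delta$ to a limit at $-\infty$, and $\phi_-\to0$. It is the only bounded solution which vanishes at $+\infty$.

These estimates are uniform in the $L^2$--norms of the slices. Since the slices have area $O(T)$, bounding the source in $L^2$ costs a factor $T^{1/2}$. The one--form $a$ is an integral of $\phi_-$ times $\bar\alpha_\nu$, so it has the regularity of $\phi$. Interior estimates for the Dirac operator then improve $\phi$ from $L^2$ to $L^6$, to $C^{0,1/2}$ and to $C^{1,1/2}$. They apply both to the limit and to the decaying part. Hence $\|\mathcal{L}_0^{-1}\|\leq CT^{1/2}$.

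\emph{The handle.} By Lemma \ref{gap}, the untwisted Dirac operator $D$ on the complete manifold $H$ has an inverse with exponentially decaying kernel. The same holds on the flat cylinder. Solving first for the limit at $-\infty$ and then for the remainder, we see that $D\colon X\to Y$ is invertible on $H$.

\emph{Patching.} We apply Lemma \ref{gap}(b) separately to limits and to decaying parts, which is possible since $\delta$ is small compared with $\gamma$. Split $y\in Y$ as $y_0+y_1$, supported in $\{|x|\geq T/2\}$ and $\{|x|\leq T/2+1\}$ respectively. Put $\phi_0=\mathcal{L}_0^{-1}y_0$ and $\phi_1=D^{-1}y_1$.

On $\{|x|\leq T/2\}$ we have $\alpha_\nu=O(\ep)$, so $D_{A_\nu}\phi_0=O(\ep)\|y\|$. Hence $\phi_0=O(\ep)\|y\|$ on $\{|x|\leq R+2\}$. Likewise $\phi_1=O(\ep)\|y\|$ near $|x|=3T/4$. Let $\chi_1$ cut off $\phi_1$ there. On its support $A_\nu^\flat$ and $\Phi_\nu^\flat$ are $O(\ep)$. Using Lemma \ref{primitive}(3), we find
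\[ \mathcal{L}(\chi\phi_0+\chi_1\phi_1)=y+O(\ep)\|y\| . \]
So $\mathcal{L}$ has a right inverse of norm at most $CT^{1/2}$.

If $\mathcal{L}\phi=0$, the same use of Lemma \ref{gap}(b) gives $\phi=O(\ep)\|\phi\|$ on $\{|x|\leq R+2\}$. Then $\mathcal{L}_0(\chi\phi)=O(\ep)\|\phi\|$, so $\|\phi\|=O(\ep)\|\phi\|$ and $\phi=0$.
\end{proof}

\subsection{Classification of the solutions}
\begin{Prop}\label{structure}
The map $\Theta\colon\M(W_T)\to\N$ is a bijection. Its inverse is a smooth family of solutions, and $\M(W_T)$ is non-singular. The incoming vortex of $\Theta^{-1}(\nu)$ has a representative
\begin{equation}\label{incoming} (A_-,\alpha_-)=(\chi A_\nu,\chi\alpha_\nu)+O(\ep), \end{equation}
where the error and its $\nu$--derivative are measured in $C^{1,1/2}(\Sigma_T)$.
\end{Prop}
\begin{proof}
By Lemma \ref{linear} and the contraction principle, $\mathcal{F}_\nu$ has exactly one zero $\phi_\nu$ in the ball of radius $1/T$. It depends smoothly on $\nu$, and $\phi_\nu$ and $\partial_\nu\phi_\nu$ are $O(\ep)$. The corresponding solution is smooth in a suitable gauge. This proves surjectivity and \eqref{incoming}.

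Now let $(A,\Phi)$ be any solution, with $\Theta[A,\Phi]=\nu$. The form $q(\Phi)$ is gauge-invariant, so the middle formula of \eqref{ansatz} defines a second connection. This has the same curvature as $A$, the same limit at $+\infty$, and the same parallel transport along the axes. Since $W$ retracts onto the union of $\bS$ and the axes, the two connections are gauge equivalent, compatibly with their limits. So we may assume that they are equal.

This gauge is temporal outside $I$ and for $t\leq-R-2$. Integrating the estimates of Proposition \ref{apriori} in $t$ gives $\|\Phi-\Phi_\nu^\flat\|_X=O(\ep)$. Hence $\Phi=\Phi^\flat_\nu+\phi_\nu$, and $\Theta$ is injective.

Finally, let $(a,\phi)$ solve the linearised equations and converge exponentially on the ends. Subtracting a tangent vector to our family and an infinitesimal gauge transformation, we may assume that it vanishes at $+\infty$ and that $a$ has zero integral along the axes. Then $a-\K da$ has a primitive vanishing at $+\infty$, so a further change of gauge gives $a=\K da$. By \eqref{second}, on either end
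\[ (-\partial_t^2+D_\Sigma^2+2|\alpha|^2)\phi_-=O(e^{-c|t|}), \]
where the operator is that of the limiting vortex. Lemma \ref{coercive} shows that $\phi_-$ decays at rate $\delta$, and the Dirac equation gives the same for $\partial_t\phi_+$. So $\phi$ belongs to $X$ and to the kernel of the derivative of $\mathcal{F}_\nu$ at $\phi_\nu$. That derivative is $\mathcal{L}+O(\ep)$, so $\phi=0$, and then $a=0$.
\end{proof}

\section{Lagrangian correspondences}\label{corr}

\subsection{Coordinates on the Hilbert scheme}
Gluing the curves $z_jw_j=\epsilon_j$ to $S$ gives a family over a polydisc. Its central fibre is irreducible, with $k$ nodes and normalisation $\bS$. Let $\mathcal{H}$ be the relative Hilbert scheme of $n$ points. It is smooth, and is locally a product of factors from the nodes and from the smooth points.

We use the following description of the factor at a node \cite{Ran}. Near the ideal $(z^{d_++1},w^{d_-+1})$ there are coordinates $(P,Q,\xi,\xi')$, where $P(z)$ and $Q(w)$ are monic of degrees $d_+$ and $d_-$. They describe the ideal
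\[ \big(zP(z)+\xi Q(w),\ \xi'P(z)+wQ(w)\big)\quad\text{on the curve}\quad zw=\xi\xi'. \]
The equations $\xi_j=\xi_j'=0$ define a submanifold $\mathcal{Z}_j\subset\mathcal{H}$, the critical locus of $\epsilon_j$. It is the Hilbert scheme of $n-1$ points of the family in which the $j$th node is normalised. In particular $\bigcap_j\mathcal{Z}_j=\bM$.

Substitute
\[ \epsilon_j=\lambda_j^2,\qquad \xi_j=\lambda_ju_j,\qquad \xi'_j=\lambda_j/u_j . \]
This is a deformation to the normal cones of the $\mathcal{Z}_j$. Near $\bM$ it produces a holomorphic submersion $\mathcal{U}$ over the $\lambda$--polydisc. When no $\lambda_j$ vanishes, its fibre is open in the symmetric product $M_\lambda$ of the smooth curve. The part of the divisor near a node is then the zero set of
\begin{equation}\label{chart} zP(z)+\lambda uQ(w),\qquad zw=\lambda^2 . \end{equation}

The central fibre $\mathcal{U}_0$ is the fibre product of the punctured line bundles $N_j\setminus0$; compare \cite[Proposition 3.11]{Per}. If $1_D$ is the canonical section of $\mathcal{O}(D)$, the coordinate $u$ represents the isomorphism
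\begin{equation}\label{ucoord} (1_D/Q)(q)\longmapsto u\cdot(1_D/P)(p). \end{equation}
Indeed, passing to a chart with smaller discs removes factors $P'$, $Q'$ from $P$, $Q$. At $\lambda=0$ this multiplies $u$ by $Q'(0)/P'(0)$, in both \eqref{chart} and \eqref{ucoord}.

In particular $\N\subset\mathcal{U}_0$. Trivialise the submersion smoothly near $\N$. This gives a relatively compact neighbourhood $U$ of $\N$ and open embeddings $\jmath_\lambda\colon U\to M_\lambda$, for $\lambda$ with small positive entries. We call an embedding $e\colon\N\to M_\lambda$ {\bf $\varrho$--close} if $\lambda\in(0,\varrho)^k$ and $\jmath_\lambda^{-1}\circ e$ is within $\varrho$ of the inclusion in $C^1$.

\subsection{Proof of Theorem A}
Take $\lambda_j=e^{-T}$ for all $j$, so that $M_\lambda=M$.

\begin{Prop}\label{limit}
For each $\varrho>0$, the map $r_-\circ\Theta^{-1}\colon\N\to M$ is a $\varrho$--close embedding when $T$ is large.
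\end{Prop}
\begin{proof}
We work in one of finitely many charts, and compute the coordinates of the divisor of \eqref{incoming}. Every error estimate below also holds for the $\nu$--derivative.

On a neck, $\bar\partial$ has a right inverse of norm $O(T)$ for the supremum norm. So $A_-^{0,1}=-\bar\partial v_-$, where $v_-$ differs by $O(\ep)$ from $\chi(v-v(p))$ on one half and from $\chi(v-v(q))$ on the other. Then $e^{-v_-}\alpha_-=G\varsigma$ with $G$ holomorphic. On the two fixed circles bounding the discs of the chart we have, respectively,
\begin{equation}\label{circles} G/z=F_+(z)+O(\ep),\qquad G/\lambda=F_-(w)+O(\ep). \end{equation}
Write $F_+=PU_+$ and $F_-=QU_-$, with $U_\pm$ nowhere zero on these discs. By \eqref{ucoord}, the framed vortex has coordinates $(P,Q,U_-(0)/U_+(0))$ in $\mathcal{U}_0$.

By \eqref{circles}, $G$ has $d_++d_-+1$ zeros $z_i$ between the circles; put $w_i=\lambda^2/z_i$. According to \eqref{chart}, the coordinates of this divisor are, up to sign, the first $d_+$ elementary symmetric functions of the $z_i$, the first $d_-$ of the $w_i$, and
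\[ u=\lambda^{-2d_--1}\textstyle\prod_i(-z_i). \]
The power sums of the $z_i$ and of the $w_i$ are contour integrals against $d\log G$ over the two circles. So they differ by $O(\ep)$ from those of the roots of $P$ and $Q$.

Next write $G=z^{-d_-}\prod_i(z-z_i)\,e^{G'}$, with $G'$ holomorphic. The means of $G'$ over the two circles are equal. Evaluating them by \eqref{circles} gives
\[ u=U_-(0)/U_+(0)+O(\ep). \]
The remaining zeros are treated by contour integrals in local holomorphic trivialisations.

Thus the coordinates of $r_-\Theta^{-1}(\nu)$ agree with those of the framed vortex up to $O(\ep)$. Since $h_T\to h$, the map converges in $C^1$ to the inclusion of $\N$, and is eventually an embedding.
\end{proof}

By Propositions \ref{structure} and \ref{limit}, $r_-$ embeds $\M(W_T)$ in $M$, while $r_+=\pi\circ\Theta$ is a torus bundle. The dimension $2n-k$ is half that of $M\times\bM$. The linearisation of \eqref{SW} is the Hessian of the Chern--Simons--Dirac functional, and the boundary term in its Green's formula is the vortex symplectic form. Applying this formula to two tangent vectors gives $r_-^*\omega=r_+^*\bo$, as in \cite{Ngu}. This proves Theorem A.

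\subsection{Vanishing cycles}\label{vc}
We recall the construction in \cite[Theorem A]{Per}. Pinch one circle, and choose a K\"ahler form in the class \eqref{class} on the resulting relative Hilbert scheme. Take the graph of symplectic parallel transport along the positive real ray into the critical locus. Transfer this graph to the given K\"ahler forms by Moser's argument. The result is $\widehat V_L$. Its isotopy class is independent of the choices, and it can be made to vary smoothly with the complex structures and forms.

There is a K\"ahler form $\Omega$ in the class \eqref{class} near the central fibre of $\mathcal{H}$; compare \cite[Lemma 3.15]{Per}. To see this, note that on the central fibre $\eta$ is nef, being pulled back from an ample class on the symmetric product. It is also ample on the fibres of the Abel map to the compactified Jacobian, which are projective spaces \cite{AK}. The class $\theta$ is pulled back from the theta divisor, which is ample for an integral curve \cite{Sou}. So every positive combination of $\eta$ and $\theta$ is ample on the central fibre, and hence K\"ahler on a neighbourhood.

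The normal bundle of $\bM$ in $\mathcal{H}$ is $\bigoplus_j(N_j\oplus N_j^*)$. We may arrange that $\Omega$ induces on it the orthogonal sum of the metrics $h$ and their duals. For this, choose a function vanishing to second order along $\bM$ whose complex Hessian is the required correction. Cut it off by a slowly varying function of the logarithm of the distance to $\bM$, and add $dd^c$ of the result to $\Omega$. Up to an arbitrarily small error, the new form is pointwise a convex combination of two positive forms.

Now let $\epsilon_1$ go to zero with the other parameters fixed, then let $\epsilon_2$ go to zero inside $\mathcal{Z}_1$, and so on. The restrictions of $\Omega$ define an iterated vanishing cycle
\[ \widehat V_\lambda\subset M_\lambda\times\bM . \]
By the construction just recalled, Moser transport along a path of K\"ahler forms takes it to a correspondence isotopic to $\widehat V$.

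\begin{Lem}\label{vclimit}
For each $\varrho>0$ there are a $\lambda$ and a $\varrho$--close embedding $e$ such that $\widehat V_\lambda$ is the image of $(e,\pi)$.
\end{Lem}
\begin{proof}
Consider the $j$th step, with $\lambda_{j+1},\dots,\lambda_k$ fixed. The points which flow into the critical locus form a smooth disc bundle over it, whose projection is the limiting parallel transport \cite[Section 2.3]{Per}. Its tangent planes normal to the critical locus are real planes on which $\xi_j\xi_j'$ is positive definite. They depend only on the hermitian metric induced on the normal bundle.

Use polar coordinates on this disc bundle. Then $\lambda_j=\sqrt{\xi_j\xi'_j}$ is a smooth radial coordinate, and $u_j=\xi_j/\lambda_j$ is smooth up to $\lambda_j=0$. So as $\lambda_j\to0$, the vanishing cycle and its projection converge smoothly in $\mathcal{U}$ to a circle bundle determined by that hermitian metric.

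As the remaining parameters tend to zero, this metric converges smoothly, in the coordinates of $\mathcal{U}$, to the chosen metric on $N_j\oplus N_j^*$. Here we use the orthogonality of the summands for different $j$. For the chosen metric the circle is $|u_j|_h=1$. It now suffices to choose $\lambda_k$ small, then $\lambda_{k-1}$, and so on.
\end{proof}

\subsection{A convexity argument}
Call $(e,\omega',\bo')$ an {\bf adapted triple} if $e\colon\N\to M_\lambda$ is an embedding, $\omega'$ and $\bo'$ are closed forms taming the complex structures of $M_\lambda$ and $\bM$, the class of $\omega'$ is \eqref{class}, and
\[ e^*\omega'=\pi^*\bo' . \]
For fixed $e$ these conditions are convex.

\begin{Prop}\label{connect}
If $\varrho$ is small, every $\varrho$--close embedding belongs to an adapted triple. Any two adapted triples with $\varrho$--close embeddings are joined by a smooth path of adapted triples, along which $\lambda$ may vary.
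\end{Prop}
\begin{proof}
The forms $\jmath_\lambda^*\Omega$ degenerate along the fibres of $\pi$ as $\lambda\to0$, so we first replace them.

Use a partition of unity to construct a smooth function $b_j\geq0$ on $\mathcal{H}$ which vanishes exactly on $\mathcal{Z}_j$. Near $\mathcal{Z}_j$ it should be a positive hermitian form in $(\xi_j,\xi'_j)$ with smooth coefficients, equal along $\bM$ to the chosen metric on $N_j\oplus N_j^*$. Then $dd^c\log b_j$ extends smoothly to the blow-up of $\mathcal{Z}_j$, and is positive on the exceptional lines. For a small fixed $\kappa_1>0$, the form $\Omega/k+\kappa_1dd^c\log b_j$ is therefore K\"ahler on that blow-up, after shrinking the polydisc.

Let $\omega_\lambda$ be the restriction to $M_\lambda$ of the sum of these $k$ forms. It is K\"ahler and lies in the class \eqref{class}. As $\lambda\to0$, $\jmath_\lambda^*\omega_\lambda$ converges smoothly on $U$ to the K\"ahler form
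\[ \pi^*\bar\Omega+\kappa_1\sum_jdd^c\log\big(|u_j|_h^2+|u_j|_h^{-2}\big),\qquad \bar\Omega=\Omega|\bM . \]
The potential is critical along $\N$, so this form restricts to $\pi^*\bar\Omega$ on $\N$.

The restriction of $\jmath_\lambda^*\omega_\lambda-\pi^*\bar\Omega$ to $\N$ is exact, since both terms represent pullbacks of $[\Omega]$ by homotopic maps. It tends to zero, so it has primitives which tend to zero and depend smoothly on $\lambda$. Extend them with compact support in $U$, and subtract their differentials from $\omega_\lambda$. For small $\lambda$ we obtain a smooth family of adapted triples
\[ (\jmath_\lambda|\N,\ \omega'_\lambda,\ \bar\Omega), \]
in which $\omega'_\lambda$ tames the complex structure uniformly on $U$.

Let $e$ be $\varrho$--close. There is an isotopy $\varphi_s$ of $M_\lambda$, supported in $\jmath_\lambda(U)$ and $C^1$--small in the coordinates of $U$, with $\varphi_1\circ\jmath_\lambda|\N=e$. For small $\varrho$ the forms $(\varphi_s)_*\omega'_\lambda$ still tame the complex structure. This joins our family to an adapted triple with embedding $e$. By convexity, that triple is joined to any other with the same embedding.
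\end{proof}

\subsection{Proof of Theorem B}
By Theorem A and Proposition \ref{limit}, $(r_-\Theta^{-1},\omega,\bo)$ is an adapted triple whose embedding is $\varrho$--close. By Lemma \ref{vclimit}, so is the triple defined by $\widehat V_\lambda$ and the restrictions of $\Omega$. Join them using Proposition \ref{connect}.

The classes of the forms are constant along the path. On $\bM$ this holds because the torus bundle is trivial, so that $\pi^*$ is injective. Moser's argument converts the path into an isotopy of fibred correspondences in $(M,-\omega)\times(\bM,\bo)$. One end is $\M(W_T)$. The other is the transport of $\widehat V_\lambda$ along a path of taming forms with K\"ahler endpoints. By convexity that path is homotopic, with fixed endpoints, to a path of K\"ahler forms. So the other end is isotopic to $\widehat V$.

It remains to treat the flux. By \eqref{chart}, the $j$th circle in a fibre of $\N$ maps to $\pm[L_j]\in H_1(\Sigma)=H_1(M)$. These classes are independent, so
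\[ H^1(M\times\bM;\R)\to H^1(\N;\R) \]
is onto. We may therefore compose the isotopy with symplectic isotopies of $M$ and $\bM$ which cancel its flux at each time. The resulting Lagrangian isotopy is exact, hence Hamiltonian. This proves Theorem B, and with it Corollary D.

\subsubsection{Heegaard tori}
Suppose $k=g=n$. Then $\bM$ is a point, and there is a single chart, with $P=Q=1$ at each node. We use it to define $\jmath_\lambda$. The divisor \eqref{chart} consists of the points $z_j=-\lambda_ju_j$, so $\jmath_\lambda(\N)$ is a product $\mathbb{T}$ of one circle from each neck.

Proposition \ref{limit} gives the convergence in Corollary C. Proposition \ref{connect} supplies the taming forms. Together with Moser's argument, it also gives a symplectomorphism taking $\mathbb{T}$ to a torus Lagrangian isotopic to $\M(W_T)$. This last isotopy extends to a symplectic isotopy of $M$, since $H^1(M;\R)\to H^1(\N;\R)$ is onto. Corollary C follows.

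\end{document}
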